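\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}{\mathbf}

\begin{document}

\title{Freezing, chaos and stable binaries in Einstein's basement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riehle and Ulbricht introduced a kinematic sector below the mass shell of special relativity, called Einstein's basement, and studied special gravitating pairs at low velocities. We treat the two-body problem of this model for arbitrary masses, velocities and total momentum. Apart from three exceptional energies, every pair either escapes, freezes at a distance fixed by its energy, or remains bound. For every nonzero total momentum the planar motion is chaotic in an explicit range of energies. At low velocities we classify all permanently bound planar motions by sequences of three symbols and show that they have measure zero. In three dimensions, basement particles of any mass ratio can form stable helical binaries. Such helices are unstable if both speeds lie below $(3-\sqrt5)c/2$, and this threshold is sharp. We also obtain the stability limit of the helices formed by a regular and a basement particle, and show that sufficiently slow clouds of basement particles freeze instead of expanding.
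\end{abstract}

\maketitle

\section{Introduction}

The motion of two bodies is the first test of any law of mechanics. In Newtonian physics, Galilean invariance separates the center of mass from the relative motion, and the remaining Kepler problem is integrable. In a theory with an absolute frame this separation is lost. The total momentum then enters the relative motion and may change its character.

Such a theory was proposed by Riehle and Ulbricht \cite{rie24}. They regard the relativistic energy-momentum relation (EMR) as the upper branch of an avoided crossing and call the lower branch {\it Einstein's basement}. Their analysis of gravitating pairs is carried out for $v\ll c$. For two basement particles, one of them at rest, they find an unstable circular orbit that separates escape from a stop at finite distance. They also note such a stop in head-on encounters. For a regular and a basement particle they take the limit in which the latter is infinitely slow, and they simulate the motion. This leaves open how two moving basement particles behave in general, and whether they can form a stable system at all. We know of no later treatment of these questions.

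Here we keep the full EMR and let both particles move. Two phenomena then appear that are absent when one particle rests: {\it chaos}, which occurs at arbitrarily low velocities, and {\it stable binaries}.

Our method builds on earlier ideas. The momentum curves (hodographs) of the Kepler problem are geodesics of constant curvature metrics \cite{mos70,osi77,bel77,mil83}, and we carry this construction over to the new EMR. The coding of geodesics by symbols goes back to Hadamard and Morse \cite{had98,mor21}. Closest to our use of it are Montgomery's three-letter coding of the three-body problem with a $1/r^2$ potential \cite{mon05} and Yurtsever's analysis of light rays near two black holes \cite{yur95}. Chaos has also been established for a relativistic particle attracted by two fixed centers \cite{bar26}. Our instability argument for helices is of Earnshaw's type, like the one used for photon rings in Ref.~\cite{dol16}.

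In Sec.~\ref{sec:model} we recall the model, and in Sec.~\ref{sec:optics} we map the two-body problem to an optical system in momentum space. Section~\ref{sec:dyn} derives the dynamics, and Sec.~\ref{sec:sum} discusses the results and their limits.

\section{The model}
\label{sec:model}

We write the EMR of Ref.~\cite{rie24} as $E_{EB}(p)=mc^2-W(p)$ with
\begin{equation}
W(p)=\sqrt{m^2c^4+p^2c^2}-pc\,.
\end{equation}
The velocity is parallel to $\vec p$. With $\gamma=\sqrt{1+p^2/m^2c^2}$ and $\beta=p/(\gamma mc)$, its modulus is
\begin{equation}
v=c(1-\beta)=\frac{c}{\gamma^2(1+\beta)}\le\frac{m^2c^3}{2p^2}\,.
\label{eq:v}
\end{equation}
Thus slow particles have large momenta. In terms of the speed, $W=mc^2\sqrt{v/(2c-v)}$.

The Hessian of $E_{EB}(|\vec p|)$ has the eigenvalue $v/p$ perpendicular to $\vec p$ and the eigenvalue $dv/dp=-1/(m\gamma^3)$ along $\vec p$. The modulus of their ratio is
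\begin{equation}
\eta=-\frac pv\frac{dv}{dp}=\beta(1+\beta)=\Big(1-\frac vc\Big)\Big(2-\frac vc\Big).
\end{equation}
We see that $\eta>1$ precisely for speeds below
\begin{equation}
v_*=\frac{3-\sqrt5}{2}\,c\approx0.382\,c\,.
\end{equation}
At this speed $W=w_*mc^2$, where $w_*=(\sqrt5-2)^{1/2}\approx0.486$.

As in Ref.~\cite{rie24}, the particles interact by the Newtonian potential. For $N$ basement particles with total mass $M$ and Hamiltonian $\mathcal H$, the conserved energy can then be expressed by
\begin{equation}
B=Mc^2-\mathcal H=\sum_iW_i(p_i)+\sum_{i<j}\frac{Gm_im_j}{|\vec q_i-\vec q_j|}\,.
\label{eq:B}
\end{equation}
All terms on the right are positive. Hence $|\vec q_i-\vec q_j|>Gm_im_j/B$, and basement particles never collide.

At $\vec p_i=0$ the direction of the velocity is undefined. For a pair this causes no ambiguity, because the force never vanishes. If $\vec p_i(0)=0$, then $\vec p_i(t)=t\,\vec u(t)$, where $\vec u\ne0$ is the time average of the force. The velocity is a Lipschitz function of $\vec u$, so Picard iteration gives a unique continuation, along which the velocity reverses. Since speeds and forces are bounded, the motion of a pair exists for all times.

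\section{Light rays in momentum space -- an equivalent optical system}
\label{sec:optics}

For two particles the total momentum $\vec P=\vec p_1+\vec p_2$ is conserved. We set $\vec r=\vec q_1-\vec q_2$, $\vec p=\vec p_1$, $k=Gm_1m_2$ and
\begin{equation}
f(\vec p)=B-W_1(|\vec p|)-W_2(|\vec P-\vec p|)\,.
\end{equation}
Hamilton's equations and Eq.~(\ref{eq:B}) become
\begin{equation}
\dot{\vec r}=\nabla f=\vec v_1-\vec v_2\,,\quad
\dot{\vec p}=-\frac{k\,\vec r}{r^3}\,,\quad
\frac kr=f\,.
\label{eq:eom}
\end{equation}
With the new parameter $d\sigma=f\,dt$ they read
\begin{equation}
\frac{d\vec p}{d\sigma}=-\frac{\partial h}{\partial\vec r}\,,\quad
\frac{d\vec r}{d\sigma}=\frac{\partial h}{\partial\vec p}\,,\quad
h=\frac{f^2r^2}{2k^2}=\frac12\,.
\end{equation}
If we regard $\vec p$ as the position and $-\vec r$ as its momentum, $h$ is the Hamiltonian of geodesic motion in the metric
\begin{equation}
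d\sigma^2=\frac{k^2}{f(\vec p)^2}\,|d\vec p|^2
\label{eq:metric}
\end{equation}
on the domain $\mathcal U=\{f>0\}$. The hodographs are therefore light rays in a medium with refractive index $k/f$. Conversely, every ray yields a motion through $\vec r=-(k/f)^2\,d\vec p/d\sigma$.

The function $f$ tends to $B$ at infinity and has conical points at $\vec p=0$ and $\vec p=\vec P$. A critical point requires $\vec v_1=\vec v_2$. For $\vec P\neq0$ there is exactly one, at $\vec p=m_1\vec P/M$, and for $\vec P=0$ there is none. At the critical point and the two conical points, $f$ takes the values $B-B_0$, $B-B_1$ and $B-B_2$, respectively, where
\begin{eqnarray}
B_0&=&\sqrt{M^2c^4+P^2c^2}-Pc\,,\nonumber\\
B_1&=&m_1c^2+W_2(P)\,,\\
B_2&=&m_2c^2+W_1(P)\,.\nonumber
\end{eqnarray}

For $\vec P\ne0$ we use cylindrical coordinates $(\rho,\varphi,z)$ for $\vec p$, with the axis along $\vec P$. At fixed $z$, $f$ increases strictly with $\rho$. On the axis, $f$ decreases for $z<0$ and increases for $z>P$. In between it is strictly concave with an interior maximum, so $B_0<B_1,B_2$. Consequently, the excluded region $\{f\le0\}$ consists of one hole for $B<B_0$, and of two holes for
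\begin{equation}
B_0<B<\min(B_1,B_2)\,.
\label{eq:window}
\end{equation}
In both cases the conical points lie inside the holes. The condition $B>B_0$ says that the pair has less energy than one particle of mass $M$ and momentum $\vec P$. In the Newtonian problem this is the condition for elliptic orbits.

Axial symmetry implies the conservation of $\ell=(\vec r\times\vec p)\cdot\vec P/P$. For $\ell=0$ the motion stays in a plane that contains $\vec P$. In this plane the Gaussian curvature of the metric (\ref{eq:metric}) is
\begin{equation}
K=\frac{f\Delta f-|\nabla f|^2}{k^2}\,,\quad
\Delta f=\sum_{i=1}^2\frac{v_i}{p_i}(1-\eta_i)\,,
\label{eq:K}
\end{equation}
where $\Delta$ is the two-dimensional Laplacian. We find $K<0$ wherever both speeds are below $v_*$. Since $W_i<B$, this holds throughout $\mathcal U$ if
\begin{equation}
B\le w_*\min(m_1,m_2)\,c^2\,.
\label{eq:slow}
\end{equation}
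We call Eq.~(\ref{eq:slow}) the {\it slow regime}. It implies $B<B_1,B_2$.

\section{Dynamics at arbitrary velocities}
\label{sec:dyn}

\subsection{Escape and freezing of two basement particles}
\label{sec:exits}

We first consider general motion in three dimensions, with any $\vec P$ and any $B\notin\{B_0,B_1,B_2\}$.

By Eq.~(\ref{eq:v}), $|\nabla f|=O(p^{-2})$ for large $p$. Hence there is an $R$ such that $f\ge B/2$ and $\vec p\cdot\nabla f\le B/4$ for $p\ge R$. In this region the quantity $D=\vec r\cdot\vec p$ obeys
\begin{equation}
\dot D=\vec p\cdot\nabla f-f\le-\frac B4\,,\qquad
\frac{d}{dt}p^2=-\frac{2kD}{r^3}\,.
\label{eq:exit1}
\end{equation}
Suppose that $p\ge R$ and $D\le0$ at some time $t_0$. Then $p$ keeps growing, and $r\le2k/B$ gives
\begin{equation}
p\ge\frac{|D|}{r}\ge\frac{B^2}{8k}(t-t_0)\,.
\end{equation}
Both speeds decay as $O(t^{-2})$, so both positions converge, and $r\to k/B$. We say that the pair {\it freezes}.

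Next, the compact set $\{f=0\}$ contains no critical or conical point. There are thus constants $0<\epsilon<B/2$ and $\lambda>0$ such that, for $0<f\le\epsilon$,
\begin{equation}
\frac{d^2}{dt^2}\frac{r^2}{2}=|\nabla f|^2-f\,\hat{\vec r}\cdot(\mathrm{Hess}f)\,\hat{\vec r}\ge\lambda\,.
\label{eq:exit2}
\end{equation}
Suppose that $f\le\epsilon$ and $dr/dt\ge0$ at $t_0$. Then $r$ keeps growing, with $r^2\ge\lambda(t-t_0)^2$. The force is integrable in time, and $\vec p$ converges to a point of $\{f=0\}$, where $\nabla f\ne0$. The pair {\it escapes} with a nonzero relative velocity.

If neither situation ever occurs, Eqs.~(\ref{eq:exit1}) and (\ref{eq:exit2}) show that $\vec p$ leaves the regions $p\ge R$ and $f\le\epsilon$ after a finite time. It cannot reenter them, since this would create one of the two situations. It then stays in the compact set
\begin{equation}
\mathcal C=\{f\ge\epsilon,\ p\le R\}\,,
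\end{equation}
and we call the motion {\it bound}. We have found:

{\it For $B\notin\{B_0,B_1,B_2\}$ every pair escapes, freezes at the distance $Gm_1m_2/B$, or is bound.}

The same holds for $t\to-\infty$. A motion that is bound in both directions of time never leaves $\mathcal C$, and we call it {\it permanently bound}. Moreover, Eqs.~(\ref{eq:exit1}) and (\ref{eq:exit2}) show that a geodesic tangent to the boundary of $\mathcal C$ bends outward at second order. This boundary is therefore strictly convex in the metric (\ref{eq:metric}).

For $\vec P=0$ and $B<Mc^2$ the outcome can be read off from the initial data. Now $f$ is a strictly concave function of $p$ alone, and $L=|\vec r\times\vec p|$ is conserved. The angle $\chi$ between $\vec r$ and $\vec p$ satisfies $\sin\chi=Lf/(kp)$. The function $f-pf'$ increases from a negative value to $B$. Hence $f/p$ has a single maximum at some $p_c$, which corresponds to a circular orbit with $L_c=k/f'(p_c)$.

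For $L<L_c$, $\cos\chi$ stays away from zero, so approaching pairs freeze and receding pairs escape. For $L>L_c$ an interval around $p_c$ is forbidden, and $\dot D=pf'-f$ stays away from zero. The pair then escapes if $p<p_c$ and freezes if $p>p_c$. The case of a resting first particle follows by omitting $W_1$ and reading $p$ as $p_2$. For small $v_2$ the circular orbit has the frequency $2G^2m_1^2/(c^3r^3)$, in agreement with Ref.~\cite{rie24}.

\subsection{Chaotic motion in a plane}
\label{sec:chaos}

We now take $\vec P\ne0$, $\ell=0$ and $B$ in the range (\ref{eq:window}), and we restrict $\mathcal U$ and $\mathcal C$ to the plane of motion. For small $\epsilon$, $\mathcal C$ is a disk with two holes. The axis meets it in three segments, which we label $1$, $0$ and $2$ in the order of increasing $z$. When the hodograph crosses one of them, the two velocities are collinear. On segment $0$ both particles move along $\vec P$, while on segment $i=1,2$ particle $i$ moves against $\vec P$. We call the sequence of crossed segments the {\it itinerary}. A sequence $(a_j)_{j\in\mathbb Z}$ is {\it admissible} if $a_{j+1}\ne a_j$ for all $j$.

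The reflection in the axis is an isometry. Each segment is therefore part of a geodesic, which leaves $\mathcal C$ at both ends. All other geodesics meet the segments transversally. The segments cut $\mathcal C$ into two congruent, simply connected tiles. Let $d$ be the diameter of a tile and $d_0>0$ the least distance between two segments. The universal cover of $\mathcal C$ is a tree of tiles, glued along copies of the segments. Each copy separates the cover and is fixed pointwise by a lift of the reflection.

Given an admissible sequence, the word $a_{-n}\dots a_n$ defines a chain of tiles in this tree. We join interior points of its first and last tile by a shortest path. Since the boundary is strictly convex, this path is a geodesic that avoids the boundary. It cannot meet the same copy of a segment twice. Otherwise, reflecting the piece in between would produce a shortest path with a corner. The geodesic thus has precisely the itinerary $a_{-n}\dots a_n$, and its length between successive crossings lies in $[d_0,d]$.

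We place the crossing $a_0$ at $\sigma=0$ and let $n\to\infty$. Along a diagonal subsequence, the tangent vectors at $\sigma=0$ and the parameters of all crossings converge. The limiting geodesic stays in $\mathcal C$ for all $\sigma$ and has the prescribed crossings. It has no others, because a transversal crossing would be shared by the approximating geodesics.

The geodesics in $\mathcal C$ with admissible itineraries and with gaps in $[d_0,d]$ form a compact invariant set, on which the itinerary varies continuously. The time between two crossings is at most $d/\epsilon$, and all $3\cdot2^{n-1}$ admissible words of length $n$ occur. We conclude:

{\it For all masses, every $\vec P\ne0$ and every $B$ in the range (\ref{eq:window}), each admissible sequence is the itinerary of a permanently bound motion. The relative motion has positive topological entropy.}

This result needs no restriction on the speeds. Since $B_0\to0$ for $P\to\infty$, it also covers arbitrarily small $B$, and hence arbitrarily slow particles.

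In the slow regime (\ref{eq:slow}) we can show that there are no further permanently bound planar motions. The metric on $\mathcal U$ is complete, because $f$ is bounded and vanishes at most linearly at the holes. As $K<0$, geodesics in the universal cover of $\mathcal U$ are shortest paths, and two different ones meet at most once. By the flat strip theorem \cite{bri99}, two complete geodesics at a bounded distance from each other coincide.

A geodesic that stays in $\mathcal C$ must therefore leave each tile within the length $d$, and it cannot leave through the side by which it entered. Its itinerary is thus infinite in both directions and admissible. Two such geodesics with the same itinerary, which cross $a_0$ in the same direction, lift to the same chain of tiles. They remain at a bounded distance and hence coincide. For $B<B_0$ the same existence and uniqueness arguments apply, with only the segments $1$ and $2$. The only admissible itinerary is then $\dots1212\dots$

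Finally, consider any compact, negatively curved surface with strictly convex boundary. Its permanently trapped geodesics form a hyperbolic set, and the geodesics that never leave for $\sigma>0$ have Liouville measure zero (Sec.~2.4 of Ref.~\cite{gui17}, based on Ref.~\cite{bow75}). This applies to $\mathcal C$, on which $\epsilon\le d\sigma/dt\le B$. Together with Sec.~\ref{sec:exits} we obtain the classification:

{\it In the slow regime with $\vec P\ne0$ and $B\ne B_0$, almost every planar motion escapes or freezes. For $B<B_0$ the permanently bound motions consist of one closed hodograph, traversed in either direction. For $B>B_0$ each admissible sequence belongs to exactly two permanently bound motions, which are mirror images of each other, and there are no others. All of these motions are exponentially unstable.}

Here motions are counted up to translations in space, with the crossing $a_0$ at $t=0$. By uniqueness, periodic sequences give periodic relative motions.

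The chaos is not confined to the plane. Rotations about $\vec P$ act freely near the hyperbolic set, so the flow reduced by these rotations depends smoothly on $\ell$. By the structural stability of hyperbolic sets \cite{kat95}, the chaotic set of the slow regime persists for small $\ell\ne0$.

\subsection{Stable binaries of two basement particles}
\label{sec:helix}

For $\ell\ne0$ the azimuthal component of $\vec r$ is $-\ell/\rho$. Let $\vec y=(z,\rho)$, and let $\vec s$ denote the two corresponding components of $\vec r$. Up to a constant, the reduced Hamiltonian is
\begin{equation}
\mathcal H_\ell=f(\vec y)-\frac{k}{\sqrt{s^2+\ell^2/\rho^2}}\,,
\end{equation}
with $\dot{\vec s}=\partial\mathcal H_\ell/\partial\vec y$ and $\dot{\vec y}=-\partial\mathcal H_\ell/\partial\vec s$. Its equilibria are given by
\begin{equation}
\vec s=0\,,\qquad\partial_zf=0\,,\qquad\partial_\rho f=k/|\ell|\,.
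\end{equation}
Since $\partial_\rho f>0$, every point with $\rho>0$ and $\partial_zf=0$ is an equilibrium for a suitable $\ell$. The particles then have the same velocity along $\vec P$. They wind around a common axis on two helices, at the constant distance $r=k/(\rho\,\partial_\rho f)$.

At $\vec s=0$ the potential equals $-k\rho/|\ell|$, which is linear in $\rho$. The second-order part of the Hamiltonian is therefore
\begin{equation}
\frac12\,\delta\vec y\cdot\mathcal M\,\delta\vec y+\frac{k\,s^2}{2r^3}\,,
\end{equation}
where $\mathcal M$ is the Hessian of $f$ in the $(z,\rho)$ plane. Small deviations obey $\delta\ddot{\vec y}=-(k/r^3)\mathcal M\,\delta\vec y$, so a negative eigenvalue of $\mathcal M$ makes the helix exponentially unstable.

If $\mathcal M$ is positive definite, the helix is a nondegenerate minimum of the conserved quantity $\mathcal H_\ell$. Such a minimum persists under small changes of $\vec P$ and $\ell$. Hence all nearby initial conditions of the full two-body problem keep $\vec y$, $\vec s$ and $r$ close to their helical values for all times. The helix is then {\it stable} in the nonlinear sense.

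With unit vectors $\vec e_i$ along $\vec p_i$ and $\vec n_i$ normal to it, both in the $(z,\rho)$ plane, we have
\begin{equation}
\mathcal M=\sum_{i=1}^2\frac{v_i}{p_i}\left(\vec n_i\vec n_i^{T}-\eta_i\,\vec e_i\vec e_i^{T}\right).
\label{eq:M}
\end{equation}
The trace of $\mathcal M$ is the quantity $\Delta f$ of Eq.~(\ref{eq:K}). It is negative if both speeds are below $v_*$, and the helix is then unstable.

To see that this bound is sharp, we take equal masses $m$ and $z=P/2$. Both particles have the same speed $v$ and move at an angle $\theta$ to $\vec P$. Every $0<v<c$ and $0<\theta<\pi/2$ is realized, with $P=2p\cos\theta$ and $r=Gm^2/(2pv\sin^2\theta)$. Equation~(\ref{eq:M}) becomes
\begin{equation}
\mathcal M=\frac{2v\cos^2\theta}{p}
\begin{pmatrix}\tan^2\theta-\eta&0\\0&1-\eta\tan^2\theta\end{pmatrix}.
\end{equation}
This matrix is positive definite precisely for
\begin{equation}
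\eta<\tan^2\theta<1/\eta\,.
\end{equation}
For every $v>v_*$ this is a nonempty range of angles around $45^\circ$.

For arbitrary masses we choose $\vec p_1\perp\vec p_2$ with $p_1v_1=p_2v_2=\mu$. Then $\vec v_1\cdot\vec P=\vec v_2\cdot\vec P=\mu$, so $\partial_zf=0$, and $r=k/\mu$. In the basis $\vec e_1,\vec e_2$ we get
\begin{equation}
\mathcal M=\frac1\mu
\begin{pmatrix}v_2^2-\eta_1v_1^2&0\\0&v_1^2-\eta_2v_2^2\end{pmatrix}.
\end{equation}
For small $\mu$ the equations $p_iv_i=\mu$ have solutions with $p_i\to0$ as $\mu\to0$. Then $v_i\to c$ and $\eta_i\to0$, so $\mathcal M$ is positive definite. Thus we find:

{\it Two basement particles of any masses have stable helical orbits, and hence an open set of permanently bound motions. Every helix with $v_1,v_2<v_*$ is unstable. For equal masses, stable helices exist at every speed between $v_*$ and $c$.}

For $\vec P=0$ the momenta are antiparallel, and $\mathcal M$ has the negative eigenvalue $-\sum_i\eta_iv_i/p_i$. A stable helical pair must therefore move through the absolute frame.

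\subsection{A regular and a basement particle}

The reduction of Sec.~\ref{sec:helix} does not depend on the form of the EMR. As in Ref.~\cite{rie24}, let the first particle be Newtonian, with kinetic energy $p_1^2/2m_1$. We keep the full EMR for the second one. The first term of Eq.~(\ref{eq:M}) is then replaced by the unit matrix divided by $m_1$, and the eigenvalues of $\mathcal M$ are
\begin{equation}
\frac1{m_1}+\frac{v_2}{p_2}\qquad\text{and}\qquad\frac1{m_1}-\frac1{m_2\gamma_2^3}\,.
\end{equation}
{\it A helical orbit of a mixed pair is stable for $m_1<m_2\gamma_2^3$ and unstable for $m_1>m_2\gamma_2^3$.}

For $v_2\ll c$ the condition for stability reads
\begin{equation}
\frac{m_1}{m_2}<\Big(\frac{c}{2v_2}\Big)^{3/2}.
\label{eq:mixed}
\end{equation}
In the limit $v_2\to0$ the mass ratio is irrelevant, as observed in Ref.~\cite{rie24}. At any finite speed it is restricted. For instance, $v_2=10^{-3}c$ requires $m_1\lesssim10^4\,m_2$.

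\subsection{Freezing of many basement particles}

Consider $N$ basement particles in a configuration in which every net force $\vec F_i$ is nonzero. Let $\alpha_i>0$ be the angle between the initial momentum $\vec p_i(0)$ and $-\vec F_i$, and put $\kappa_i=\sin(\alpha_i/2)$. The law of cosines gives $|\vec p_i(0)+t\vec F_i|\ge\kappa_i\,[p_i(0)+tF_i]$ for $t\ge0$.

We choose $\delta>0$ such that each force changes by at most $\kappa_iF_i/2$ while all particles stay within $\delta$ of their initial positions. During that time
\begin{equation}
p_i(t)\ge\frac{\kappa_i}{2}\,[p_i(0)+tF_i]\,.
\end{equation}
By Eq.~(\ref{eq:v}), the distance traveled is at most
\begin{equation}
\int_0^\infty\frac{2m_i^2c^3\,dt}{\kappa_i^2\,[p_i(0)+tF_i]^2}=\frac{2m_i^2c^3}{\kappa_i^2\,p_i(0)\,F_i}\,.
\label{eq:N}
\end{equation}
If this is smaller than $\delta$ for every $i$, no particle ever reaches the distance $\delta$, and the estimates hold for all times. Since $\delta$ does not depend on the moduli $p_i(0)$, we conclude:

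{\it For any such configuration and directions of motion, sufficiently slow particles all converge to rest, arbitrarily close to their initial positions.}

\section{Summary, Conclusions and Outlook}
\label{sec:sum}

We have extended the analysis of gravitating pairs in Einstein's basement to the full EMR and to arbitrary total momentum. Escape and freezing, which Riehle and Ulbricht found next to a single circular orbit, are the only alternatives to bound motion, apart from three exceptional energies. The bound motions of a moving pair are much richer than that orbit suggests. In the slow regime they include a chaotic set, whose planar part we have classified completely. Above the sharp threshold $v_*$ they include stable helical binaries.

These results bear on the astrophysical applications suggested in Ref.~\cite{rie24}. Equation~(\ref{eq:mixed}) limits the mass that a moving basement particle can carry along on a helical orbit. Equation~(\ref{eq:N}) shows that the repulsion between basement particles does not by itself make a cloud expand.

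All our statements refer to the model with an instantaneous Newtonian potential. For equal masses near the threshold $v_*$, the separation of a stable binary is only a few times $Gm/c^2$. Faster binaries can be arbitrarily wide, but a relativistic theory of the interaction could modify both cases.

Within the model, we have not decided whether a slow pair can have a stable orbit that is neither planar nor helical. The metric (\ref{eq:metric}) turns this into a question about geodesics with one rotational symmetry, which is a natural next step.

\end{document}
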